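\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Checksum Optimality in Multiset Profile Graphs\\ from Almost Linear Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha_q(d)$ be the independence number of the unit-transfer graph on
size-$d$ multisets over $q$ symbols. We prove that
$\alpha_q(d)=\lceil\frac1q\binom{d+q-1}{q-1}\rceil$ for every prime $q$ and
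every $d\ge C_\eps q^{1+\eps}$, where $\eps>0$ is arbitrary and $C_\eps$ does
not depend on $q$. Thus the cyclic checksum is optimal as soon as the degree
is slightly more than linear in the alphabet size.

The conjectured extension to all alphabets is false. Whenever $q$ has at least
three prime factors, counted with multiplicity, we construct independent sets
larger than every additive fiber in all large degrees coprime to $q$. For fixed
$d$ and growing $q$, we bound the excess over the average fiber size by
$O_d(q^{\lfloor d/2\rfloor})$. No computer calculation is used.
\end{abstract}

\section{Introduction}

Call two size-$d$ multisets over $q$ symbols adjacent if changing one symbol
turns one into the other. The independence number of the resulting graph
$G_q(d)$ is the spreading number $\alpha_q(d)$. Summing the symbols in
$\mathbb Z_q$ colors the graph properly, so
\[
 \alpha_q(d)\ge\lceil B_q(d)\rceil,
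 \qquad B_q(d)=\frac1q\binom{d+q-1}{q-1}.
\]
Kreindel, Essayag, and Zabokritskiy~\cite{KEZ} proposed the following converse.
Our subject is the degree from which it holds.

\begin{conjecture}[Prime-checksum conjecture]\label{conj:prime}
If $q$ is prime, then $\alpha_q(d)=\lceil B_q(d)\rceil$ for all $d$ beyond a
threshold $d_0(q)$.
\end{conjecture}

Geramita, Gregory, and Roberts~\cite{GGR} computed $\alpha_3$ and $\alpha_4$,
and Machacek~\cite{Mac} studied uniqueness of the extremal sets. Kova\v{c}evi\'c
and Tan~\cite{KT} proved $\alpha_q(d)=B_q(d)+O_q(d^{q-2})$.
Zabokritskiy~\cite{Z} determined $\alpha_5$ and $\alpha_7$ in every degree by
computer-certified weighted covers. The arXiv record of that paper now carries
the title \emph{Cyclic Checksums Are Eventually Optimal for Multiset Packings
over Prime Alphabets}, which announces Conjecture~\ref{conj:prime}. We therefore
claim no priority for the qualitative statement. Only the first version was
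available to us, so we cannot compare thresholds or methods with the revision,
and all references to~\cite{Z} are to the first version.

Our principal result, Theorem~\ref{thm:main}, is uniform in the alphabet. For
every $\eps>0$ and every prime $q$,
\begin{equation}\label{eq:main}
 \alpha_q(d)=\lceil B_q(d)\rceil\qquad(d\ge C_\eps q^{1+\eps}).
\end{equation}
The exceptional degrees known for $q=3,5,7$ are at most $q+1$, and further
exceptions with $d<q$ are suggested in~\cite{Z}. The range
in~\eqref{eq:main} comes within a factor $q^{o(1)}$ of that regime. We do not
reach $d\ge q$, and we do not show that a linear threshold is necessary.

Conjecture~7.2 of~\cite{Z} asserts that a suitable additive fiber is eventually
optimal for every $q$. Theorem~\ref{thm:composite} disproves this for every $q$
with at least three prime factors, beginning with $q=8$. For fixed $d$,
Corollary~\ref{cor:fixed} lowers the error term $O_d(q^{d-4})$
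of~\cite[Theorem~8.8]{Z} to $O_d(q^{\lfloor d/2\rfloor})$. This is the estimate
predicted by all levels of~\cite[Conjecture~8.10]{Z}, although our weights
differ from those proposed there.

\begin{table}[htbp]
\centering\small
\caption{The results of this paper. Here $\Omega(q)$ counts prime factors with
multiplicity.}
\begin{tabular}{@{}lll@{}}
\toprule
alphabet size&degrees&conclusion\\
\midrule
$q$ prime&$d\ge C_\eps q^{1+\eps}$&$\alpha_q(d)=\lceil B_q(d)\rceil$\\
$q=p^m$, $m\ge3$&$d\ge3$, $p\nmid d$&$\alpha_q(d)\ge B_q(d)+1$\\
any other $q$ with $\Omega(q)\ge3$&large $d$ coprime to $q$&
 $\alpha_q(d)\ge B_q(d)+c_qd^4$\\
any $q$&$d$ fixed&$\alpha_q(d)=B_q(d)+O_d(q^{\lfloor d/2\rfloor})$\\
\bottomrule
\end{tabular}
\end{table}

The upper bound starts from two facts about translational tilings. A tiling
survives dilation of the tile by any integer coprime to its size, and a tiling
by a generating tile of prime size is periodic~\cite{Tij,Sze,HK}. We localize
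both facts to independent sets that miss some cliques. A cover by dilated
cliques then shows that a maximum independent set misses very few cliques.
Majority voting modulo $q$ produces a periodic reference set, and an exchange
argument shows that small changes to the reference gain nothing. Dilations by
integers with small prime factors keep the losses small enough
for~\eqref{eq:main}.

\paragraph{Organization of the paper.}
Section~\ref{sec:pre} proves the local dilation lemmas, and
Section~\ref{sec:cover} constructs the cover. Sections~\ref{sec:exchange}
and~\ref{sec:majority} contain the exchange argument and the reference set.
Section~\ref{sec:large} treats large degrees, and Section~\ref{sec:linear}
completes the proof of~\eqref{eq:main}. Section~\ref{sec:composite} gives the
composite counterexamples. Section~\ref{sec:end} lists open problems.

\section{Profiles, holes, and dilated cliques}\label{sec:pre}

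Write $\Delta(n)=\{x\in\mathbb Z_{\ge0}^q:\sum_ix_i=n\}$. The vertices of
$G_q(d)$ are the profiles in $\Delta(d)$, and two are adjacent when they differ
by some $e_i-e_j$. Put $s(x)=|\supp x|$. For a set $Z$ of profiles, let
$Z_s=\{z\in Z:s(z)\le s\}$. Logarithms are natural unless a base is shown.
Through Section~\ref{sec:linear}, $q$ is an odd prime unless stated otherwise,
and
\[
 M=\lceil B_q(d)\rceil=B_q(d)+(1-1/q)\mathbf 1_{q\mid d}.
\]

\begin{definition}
The \emph{$k$-tile} with \emph{anchor} $a\in\Delta(d-k)$ is
$\{a+ke_j:1\le j\le q\}$. Given $J\subseteq\Delta(d)$, let $\delta_k(a)$ be
one minus the number of points of $J$ in this tile. The anchor is
\emph{$k$-bad} if $\delta_k(a)\ne0$. An anchor $a\in\Delta(d-q)$ is
\emph{mixed} if its $q$-tile meets both $J$ and its complement.
\end{definition}

The $1$-tiles are cliques and contain every edge. Hence $J$ is independent
exactly when $\delta_1\ge0$. In that case we call the $1$-bad anchors
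\emph{holes}.

Put $P_k=z_1^k+\dots+z_q^k$. For a power series $F$, write $F(x)$ for the
coefficient of $z^x$ and $\langle f,F\rangle=\sum_{x\in\Delta(d)}f(x)F(x)$.
Thus $\delta_k(a)=1-\langle\mathbf 1_J,z^aP_k\rangle$. The next proof is the
argument of Horak and Kim~\cite{HK}, with attention to which tiles it uses.

\begin{lemma}[Local dilation]\label{lem:dil}
Let $J\subseteq\Delta(d)$ be arbitrary.
\begin{enumerate}
\item[(i)] If $q\nmid k$, $a$ is $k$-bad, and $a_i>0$, then $a-e_i+y$ is
$1$-bad for some $y\in\Delta(k)$.
\item[(ii)] If $a$ is mixed, then $a+y$ is $1$-bad for some $y\in\Delta(q-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=\mathbf 1_J$. For (i), we show by induction on $k$ that if no $1$-bad
anchor is coordinatewise at least $b\in\Delta(d-k-1)$, then
$\delta_k(b+e_j)=0$ for all $j$. This is clear for $k=1$. Write $k=\ell k'$
with $\ell$ prime. Each monomial of $z^{b+e_j}P_{k'}^{\ell-1}$ has exponent
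$b'+e_j$ with $b'\ge b$. Since $P_k\equiv P_{k'}^\ell\pmod\ell$, induction gives
\[
 \langle f,z^{b+e_j}P_k\rangle\equiv
 \langle f,z^{b+e_j}P_{k'}^{\ell-1}P_{k'}\rangle=q^{\ell-1}\equiv1\pmod\ell.
\]
So each of these $q$ nonnegative integers is at least one. Their sum is
$\langle f,z^bP_kP_1\rangle=q$, so each equals one.

For (ii), if no such $y$ exists, then
$\langle f,z^aP_q\rangle\equiv\langle f,z^aP_1^q\rangle=q^{q-1}\equiv0\pmod q$.
The tile therefore contains either $0$ or $q$ points of $J$.
\end{proof}

Let $\lambda(k)$ be the sum of the prime factors of $k$ with multiplicity, and
let $n_k(s)$ count the $k$-bad anchors $a$ with $s(a)\le s$.

\begin{lemma}[Smooth dilations]\label{lem:smooth}
If $q\nmid k$, $\lambda(k)\le\lambda$, and $d\ge2k(s+\lambda)$, then
$n_k(s)\le(s+\lambda)^{2\lambda}\,n_1(s+\lambda)$.
\end{lemma}

\begin{proof}
Write $k=\ell k'$ with $\ell$ prime, and let $a$ be $k$-bad with $s(a)\le s$.
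Some coordinate satisfies $a_i>k'$. Apply Lemma~\ref{lem:dil}(i), with dilation
$\ell$, to $\{y\in\Delta(\ell+1):a-k'e_i+k'y\in J\}$. It gives a $k'$-bad anchor
$a'=a-k'e_i+k'y$ with $y\in\Delta(\ell)$. The support of $a'$ has size at most
$s+\ell$ and contains $i$ and $\supp y$. Hence
$n_k(s)\le(s+\ell)^{\ell+1}n_{k'}(s+\ell)$, and induction finishes the proof.
\end{proof}

For fixed $D>2$, let $\cK_D(K)$ consist of the positive integers up to $K$ with
no prime factor above $y=(\log K)^D$. For large $K$,
\begin{equation}\label{eq:smooth}
 |\cK_D(K)|\ge K^{1-2/D},\qquad
 \lambda(k)\le(\log K)^{D+2}\quad(k\in\cK_D(K)).
\end{equation}
Indeed, put $u=\lfloor\log K/\log y\rfloor$. By Chebyshev's estimate, there are
at least $(\pi(y)/u)^u\ge(y^{1-1/D}/2)^u=K^{1-1/D-o(1)}$ products of $u$ primes
up to $y$. Also $\lambda(k)\le y\log_2K$.

\section{A cover by dilated cliques}\label{sec:cover}

We distribute the weight of a profile according to the shortest cycle of a
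random permutation of its equal symbols, ignoring lengths divisible by $q$.
Define
\[
 U_k=\exp\Bigl(\sum_{j<k,\ q\mid j}P_j/j\Bigr),\qquad
 V_k=\exp\Bigl(\sum_{j\ge k}P_j/j\Bigr),\qquad F_k=U_kV_k.
\]
Every coefficient of $F_1=\prod_i(1-z_i)^{-1}$ is one. If $q\mid k$, then
$F_k=F_{k+1}$. Otherwise $F_k-F_{k+1}=P_kw_k$, where, coefficientwise,
\[
 0\le w_k:=F_{k+1}\frac{e^{P_k/k}-1}{P_k}\le\frac1kF_k.
\]
We need three estimates. First, $w_1=\int_0^1e^{-tP_1}F_1\,dt$, so
\begin{equation}\label{eq:w1}
 w_1(a)=\int_0^1\prod_i\sum_{n\le a_i}\frac{(-t)^n}{n!}\,dt
 \ge\int_0^1(1-t)^q\,dt\ge\frac1{2q}.
\end{equation}
Second, $V_k(v)=\prod_i\theta(v_i)$, where $\theta(0)=1$ and
$n\theta(n)=\sum_{j\le n-k}\theta(j)$. By induction, $\theta(n)=0$ for $0<n<k$
and $\theta(n)\le1/k$ for $n\ge k$. Thus $V_k(v)\le k^{-s(v)}$, and $V_k(v)=0$
unless every nonzero coordinate of $v$ is at least $k$. Third,
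\begin{equation}\label{eq:U}
 \sum_uU_k(u)\le k,\qquad \sum_uU_k(u)2^{s(u)}\le k^2.
\end{equation}
The first sum is $\gamma^q=\exp(\sum_{1\le j<k/q}1/j)\le\max(1,ek/q)$, where
$\gamma$ is the contribution of one coordinate. The second is
$(2\gamma-1)^q\le\gamma^{2q}$.

\begin{proposition}\label{prop:cover}
Every $J\subseteq\Delta(d)$ satisfies
\[
 |J|+\sum_{k\le d,\ q\nmid k}\ \sum_{a\in\Delta(d-k)}w_k(a)\delta_k(a)\le M.
\]
\end{proposition}

\begin{proof}
Pair $\mathbf 1_J-1/q$ with $F_1=F_{d+1}+\sum_{k\le d,\,q\nmid k}P_kw_k$.
In degree $d$, the series $F_{d+1}$ agrees with $\prod_i(1-z_i^q)^{-1/q}$.
Its coefficients there are nonnegative and sum to $\mathbf 1_{q\mid d}$, so its
contribution is at most $M-B_q(d)$.
\end{proof}

The first term of this expansion does not require primality.

\begin{corollary}[Fixed degree]\label{cor:fixed}
For all integers $q\ge2$ and $d\ge1$,
\[
 0\le\alpha_q(d)-B_q(d)\le[t^d]\Bigl(\frac{e^{-t}}{1-t}\Bigr)^q
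 =O_d\bigl(q^{\lfloor d/2\rfloor}\bigr).
\]
\end{corollary}

\begin{proof}
For independent $I$, pair $\mathbf 1_I-1/q$ with $F_1=P_1w_1+V_2$. The first
term contributes at most zero, and the second at most
$\sum_{x\in\Delta(d)}V_2(x)$. This is the displayed coefficient. Each summand
is at most one and vanishes unless $s(x)\le d/2$.
\end{proof}

For $k\ge2$ the defects $\delta_k$ can be negative. We now charge most of them
to holes.

\begin{proposition}[Few holes]\label{prop:few}
Let $d\ge3$, let $I$ be independent with $h$ holes, and put
$s_0=\lceil\log_2(8q^5\log d)\rceil$.
\begin{enumerate}
\item[(i)] We have $|I|+h/(4q)\le M+(qd)^{s_0+1}$.
\item[(ii)] Suppose that $d\ge q$, that $d$ exceeds an absolute constant, and
that $\delta_k(a)\ge0$ whenever $q\nmid k$ and $s(a)\le(\log d)^3$. Then
$|I|\le M$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:cover} and~\eqref{eq:w1},
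\begin{equation}\label{eq:charge}
 |I|+\frac h{2q}\le M+\sum_{2\le k\le d,\ q\nmid k}\frac qk
 \sum_{\delta_k(u+v)<0}U_k(u)V_k(v).
\end{equation}
Consider the nonzero terms with $s(v)>s_0$. By Lemma~\ref{lem:dil}(i), each has
an associated hole $u+v-e_i+y$ with $y\in\Delta(k)$. Fix $k$, $u$, $i$, and the
hole. This fixes $v+y$. Let $S$ be the set of coordinates where $v+y$ is at
least $k$, and write $|S|=n+1$. Then $\supp v\subseteq S$, so $s_0\le n<q$.

If $\supp v\ne S$, then $y=ke_j$ for some $j$. These choices contribute at most
$qk^{-s_0-1}$ to $\sum V_k(v)$. Otherwise $V_k(v)\le k^{-n-1}$. Since $y$ is
fixed outside $S$, it has at most $\binom{k+n}n$ possibilities, and
\[
 k^{-n}\binom{k+n}n=\prod_{j=1}^n\Bigl(\frac1j+\frac1k\Bigr)
 \le\binom{n+2}22^{-n}\le q^22^{-s_0}.
\]
Thus $\sum V_k(v)\le2q^22^{-s_0}/k$. Sum over $k$, $u$, $i$, and the holes,
using~\eqref{eq:U}. The terms with $s(v)>s_0$ contribute at most
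$2q^42^{-s_0}h\log d\le h/(4q)$ to~\eqref{eq:charge}.

At most $(qd)^{s_0}$ relevant vectors $v$ have $s(v)\le s_0$. By~\eqref{eq:U},
their terms contribute at most $(qd)^{s_0+1}$, which proves (i). Under the
hypothesis of (ii), these terms have $s(u)\ge(\log d)^3-s_0$. They then
contribute at most $qd^2(2qd)^{s_0}2^{-(\log d)^3}$. This is less than one
because $s_0=O(\log d)$, and (ii) follows by integrality.
\end{proof}

When $d$ is extremely large compared with $q$, we use another bound.

\begin{lemma}\label{lem:facet}
An independent set $I$ with $|I|\ge M$ has at most $4q^2(d+1)^{q-3}$ holes.
\end{lemma}

\begin{proof}
Put $\tau=-1/(q-1)$ and $w(a)=(1-\sum_i\tau^{a_i+1})/q$. Then $w(a)\ge1/(4q)$
for $a\ge0$. If coordinates equal to $-1$ are allowed, then
$\sum_{j=1}^qw(x-e_j)=1$. When $x_j=0$, we have
$|w(x-e_j)|\le q^{-1}\sum_{i\ne j}2^{-x_i-1}$. Consequently the coverage
$\Phi(x)=\sum_{j\in\supp x}w(x-e_j)$ satisfies
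$\sum_x|\Phi(x)-1|\le q(d+1)^{q-3}$. Now use
\[
 \sum_aw(a)\delta_1(a)=-\sum_x\Phi(x)\bigl(\mathbf 1_I(x)-1/q\bigr)
 \le B_q(d)-|I|+\sum_x|\Phi(x)-1|.\qedhere
\]
\end{proof}

\section{Exchanges between independent sets}\label{sec:exchange}

Let $\partial Z$ be the set of anchors of the $1$-tiles that meet $Z$. For
disjoint independent sets $X,E$ with $\partial X\subseteq\partial E$, put
\[
 \Sigma=\sum_{x\in X}s(x),\qquad
 h^*=\sum_{a\in\partial E\setminus\partial X}\frac1{s(a)}.
\]
For $x\in X$ and $i\in\supp x$, let $\phi_i(x)$ be the point of $E$ in the tile
anchored at $x-e_i$. It equals $x-e_i+e_j$ for some $j\ne i$. Each map $\phi_i$
is injective, since two points with the same image would be adjacent.

\begin{lemma}[Exchange inequality]\label{lem:exchange}
If $d\ge3$ and $\Sigma\le dh^*/(6q)$, then $|X|\le|E|$.
\end{lemma}

\begin{proof}
The $i$th coordinate of $\phi_i(x)$ is $x_i-1$. Hence every nonnegative
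function $V$ satisfies
\begin{equation}\label{eq:load}
 \sum_{x\in X}\sum_{i\in\supp x}(x_i-1)V(\phi_i(x))\le d\sum_{c\in E}V(c).
\end{equation}
Taking $V=1$ gives $|X|-|E|\le\Sigma/d$.

Put $g(1)=2$ and $g(s)=1/(s-1)$ for $s\ge2$. This sequence is decreasing and
convex, and $g(s)\ge1/s$. Let $\Phi(x)=\sum_{i\in\supp x}g(s(x-e_i))$. If
$s(x)=s\ge2$ and $x$ has $t$ coordinates equal to one, then
$\Phi(x)=(s-t)g(s)+tg(s-1)\le3$. At a corner $de_i$, we have $\Phi=2$.

We claim that $\Phi(x-e_i+e_j)\le\Phi(x)$ when $s\ge2$ and $x_i\ge3$. If
$x_j\ge1$, then $s$ is unchanged and $t$ does not increase. If $x_j=0$, both
increase by one, and $\Phi$ decreases by
\[
 (s-t)\bigl(g(s)-g(s+1)\bigr)+t\bigl(g(s-1)-g(s)\bigr)-g(s)
 \ge s\bigl(g(s)-g(s+1)\bigr)-g(s)=0.
\]

Apply~\eqref{eq:load} with $V=3-\Phi$. By the claim, each $x$ other than a
corner contributes at least $(d-2s(x))V(x)$ to the left side. There are at most
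$q$ corners, each with $V=1$, so $\sum_XV-\sum_EV\le6\Sigma/d+q$. Moreover,
$\sum_E\Phi-\sum_X\Phi=\sum_{a\in\partial E\setminus\partial X}g(s(a))\ge h^*$.
Therefore
\[
 3(|X|-|E|)+h^*\le6\Sigma/d+q\le h^*/q+q.
\]
If $|X|>|E|$, this gives $h^*<q$. Then $\Sigma<d$, contradicting
$|X|-|E|\le\Sigma/d$.
\end{proof}

The next lemma adapts the usual edge count in a hypercube.

\begin{lemma}\label{lem:edges}
If $X\cup E\ne\varnothing$, then $\Sigma\le|X\cup E|\log_2|X\cup E|$.
\end{lemma}

\begin{proof}
Each $x\in X$ has $s(x)$ distinct neighbors $\phi_i(x)$. It therefore suffices
to show that a nonempty triangle-free induced subgraph $Z$ has at most
$|Z|\log_2|Z|$ edges. Split $Z$ into layers $Z^n$ by the value $n$ of a
nonconstant coordinate. The neighbors of a point in an adjacent layer form a
clique with that point, so consecutive layers are joined by a matching. The
number of edges between layers is thus at most
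\[
 \sum_n\min(|Z^n|,|Z^{n+1}|)\le|Z|-\max_n|Z^n|
 \le\sum_n|Z^n|\log_2\frac{|Z|}{|Z^n|}.
\]
Apply induction within the layers.
\end{proof}

\section{The periodic reference set}\label{sec:majority}

Let $I$ be independent with $h$ holes. Partition $\Delta(d)$ into classes under
coordinatewise congruence modulo $q$. Let $C$ be the union of the classes in
which more than half of the points belong to $I$, and put
\[
 X=I\setminus C,\qquad E=C\setminus I,\qquad Y=X\cup E.
\]
The next two proofs use standard path comparisons, in the style
of~\cite{DSC} and~\cite{CSC}, respectively.

\begin{lemma}\label{lem:class}
Each class contains at most $2q^2dh$ points of $Y$.
\end{lemma}

\begin{proof}
A class has the form $\rho+q\Delta(n)$ with $0\le\rho_i<q$, and we may assume
$n\ge1$. At most $h$ mixed anchors are congruent to $\rho$, since the hole and
$\rho$ determine $y$ in Lemma~\ref{lem:dil}(ii).

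By stars and bars, identify the class with the $(q-1)$-subsets of an ordered
set of size $N=n+q-1\le nq$. Color these subsets by membership in $I$. A
transposition of consecutive positions either fixes a subset or transfers one
unit between consecutive coordinates of $\Delta(n)$. So at most $2qh$ pairs,
consisting of a subset and such a transposition, change the color.

Any transposition is a product of consecutive ones, each used at most twice.
Hence at most $2N^2qh$ ordered pairs of subsets differ by one exchange and have
different colors. In all, $n(q-1)|\Delta(n)|$ ordered pairs differ by one
exchange.

Join two independent uniform subsets by a uniformly random shortest sequence of
exchanges. There are at most $q-1$ steps. By symmetry, each step is uniformly
distributed, conditional on its existence. If $\mu\le1/2$ is the density of the
minority color, it follows that
\[
 \mu\le2\mu(1-\mu)\le\frac{2N^2qh}{n|\Delta(n)|}\le\frac{2q^2dh}{|\Delta(n)|}.
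 \qedhere
\]
\end{proof}

Call an anchor \emph{light} if the least nonnegative residues of its
coordinates sum to at most $d/2$.

\begin{proposition}\label{prop:ref}
Suppose that an integer $m$ satisfies
\begin{equation}\label{eq:m}
 2\le m\le\frac d{3q},\qquad |\Delta(m)|>4q^3dh.
\end{equation}
\begin{enumerate}
\item[(i)] If $q\nmid k$, then $C$ meets every $k$-tile with a light anchor
exactly once.
\item[(ii)] If $d\ge mqs$, then $|Y_s|\le2qm\min\{4^q,(6q)^{s+m}\}\,h$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), the intersection size depends only on the residues of $k$ and of the
anchor. We may thus assume $1\le k<q$. The anchors with the given residues form
a set $\rho+q\Delta(n)$ with $n\ge d/(2q)-1\ge m$. At most $qh$ of them are
$k$-bad for $I$, because the hole, $i$, and $\rho$ determine $y$ in
Lemma~\ref{lem:dil}(i). By Lemma~\ref{lem:class}, at most $2q^3dh$ of their
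tiles meet $Y$. By~\eqref{eq:m}, some tile has neither property, and it meets
$C$ exactly once.

For (ii), take $x\in Y_s$ and choose $i$ with $x_i\ge mq$. For each
$v\in\Delta(m)$, move from $x$ to $x-mqe_i+qv$ in $m$ steps of the form
$q(e_j-e_i)$, in an order depending only on $v$. By Lemma~\ref{lem:class}, at
least half of the endpoints lie outside $Y$. Each corresponding path has a step
inside a $q$-tile with a mixed anchor, and this anchor has support size at most
$s+m$. The anchor, $i$, $v$, and the number of the step determine $x$. Hence
$|Y_s|$ is at most $2qm$ times the number of mixed anchors with support size at
most $t=s+m$.

Each mixed anchor has the form $a=b-y$, with $b$ a hole and $y\in\Delta(q-1)$.
For a fixed $b$, there are at most $4^q$ such vectors. If one of them has
$s(a)\le t$, then $\sum_i\min(b_i,q)\le(t+1)q$. This sum counts the possible
pairs $(i,a_i)$ with $a_i>0$. The number of choices with $s(a)\le t$ is
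therefore at most $\sum_{j\le t}\binom{(t+1)q}j\le(6q)^t$.
\end{proof}

Two points differing by $k(e_j-e_i)$, with $k>0$, lie in the $k$-tile anchored
at their coordinatewise minimum. Part (i) therefore has the following
consequence.
\begin{equation}\label{eq:line}
 \text{If two points of $C$ differ by $k(e_j-e_i)$ and their minimum is light,
 then $q\mid k$.}
\end{equation}

\section{Large degrees: a global reference}\label{sec:large}

\begin{proposition}\label{prop:large}
There is an absolute constant $c_0$ such that $\alpha_q(d)=M$ whenever
$\log d\ge c_0q^2$. For each fixed $0<\eta<1$ and all sufficiently large $q$,
the same equality holds whenever $\log d\ge q^\eta$.
\end{proposition}

\begin{proof}
Suppose that $I$ is independent and $|I|>M$. We will verify~\eqref{eq:m} in each
of three ranges. Since $d\ge2q^2$, every anchor is light. Thus $C$ is
independent, and $|C|\le M$ by Propositions~\ref{prop:ref}(i)
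and~\ref{prop:cover}. In particular, $|X|>|E|$. Also
$\partial X\subseteq\partial E$, and $\partial E\setminus\partial X$ is the set
of holes of $I$. Since $\Sigma\le q|X|$ and $h\le qh^*$,
Lemma~\ref{lem:exchange} gives a contradiction once we show that
\begin{equation}\label{eq:goal}
 |X|\le\frac{dh}{6q^3}.
\end{equation}
We use the estimate $|\Delta(m)|\ge((m+1)/q)^{q-1}$ throughout.

\smallskip\noindent\emph{The range $\log d\ge c_0q^2$.}
Put $Q=12q^44^q$ and $m=\lfloor d/Q\rfloor$. Then
$|\Delta(m)|\ge(d/(qQ))^{q-1}$. By Lemma~\ref{lem:facet},
condition~\eqref{eq:m} holds if $c_0$ is large enough.
Proposition~\ref{prop:ref}(ii), with $s=q$, gives~\eqref{eq:goal}.

\smallskip\noindent\emph{The range $3q\le\log d\le c_0q^2$, with $q$ large.}
Use the same $m$. Now $qQ\le\sqrt d$, so $|\Delta(m)|\ge d^{(q-1)/2}$.
Proposition~\ref{prop:few}(i) gives $h\le d^{O(\log q)}$. Thus~\eqref{eq:m}
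holds, and~\eqref{eq:goal} follows as before.

\smallskip\noindent\emph{The range $q^\eta\le\log d\le3q$, with $q$ large.}
Take $m=\lfloor d/q^2\rfloor$. Again $|\Delta(m)|\ge d^{(q-1)/2}$ and
$h\le d^{O(\log q)}$, so~\eqref{eq:m} holds. This time
Proposition~\ref{prop:ref}(ii) gives only
\begin{equation}\label{eq:Ysize}
 \log|Y|=O(q\log q).
\end{equation}

Put $D=10/\eta$ and $\cK'=\cK_D(q-1)$. Choose $\lceil q^{3/D}\rceil$ primes in
$((\log q)^D,q^{4/D}]$, and let $\cK''$ be the set of their
$r=2^{\lceil q^{3/D}\rceil}$ squarefree products. The product set
$\cK=\cK'\cK''$ has $r|\cK'|$ elements. None is divisible by $q$, and at most
$r$ lie in any residue class. Every $k\in\cK$ has $\lambda(k)\le q^{8/D}$, so
$K=\max\cK\le\exp(q^{8/D})$.

Call $x\in X$ \emph{good} if no anchor $x-ke_i\ge0$ with $k\in\cK$ is $k$-bad.
By Lemma~\ref{lem:smooth}, at most $\exp(q^{9/D})h$ points of $X$ are not good.
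If they form at least half of $X$, then~\eqref{eq:goal} follows, since
$\log d\ge q^{10/D}$. We may therefore assume that at least $|Y|/4$ points are
good.

Every finite nonempty $Z\subset\mathbb Z^{q-1}$ satisfies
\begin{equation}\label{eq:han}
 \sum_{z\in Z}\sum_j\log|Z\cap(z+\mathbb Ze_j)|\le|Z|\log|Z|.
\end{equation}
This is Han's inequality~\cite{Han}: the entropy of a uniform point of $Z$ is
at least the sum of the entropies of its coordinates, each conditioned on all
the others. For each $i$ and each $t\ge1$, apply it to
$Z=\{y\in Y:y_i\ge t\}$ with coordinate $i$ deleted.

Let $x$ be good with $x_i\ge t+K$. For each $k\in\cK$, the point of $C$ in the
$k$-tile at $x-ke_i$ is some $x+k(e_j-e_i)\in E$, and it belongs to $Z$.
By~\eqref{eq:line}, each $j$ occurs at most $r$ times. By concavity of the
logarithm, $x$ contributes at least $|\cK'|\log(1+r)$ to the left side
of~\eqref{eq:han}.

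For each good $x$, at least $d-qK\ge d/2$ pairs $(i,t)$ are available. The sizes
of all the sets $Z$ sum to $d|Y|$. Summing~\eqref{eq:han} and
using~\eqref{eq:smooth} yields
\[
 \log|Y|\ge\tfrac18|\cK'|\log(1+r)\ge\tfrac1{16}q^{1+1/D},
\]
which contradicts~\eqref{eq:Ysize}.
\end{proof}

\section{Almost linear degrees: a local reference}\label{sec:linear}

For smaller $d$, the set $C$ is reliable only near low-dimensional faces. We
will replace $I$ by $C$ there without losing points and then apply
Proposition~\ref{prop:few}(ii). The following lemma shows that a discrepancy
spreads to larger supports unless there are many bad anchors.

\begin{lemma}[Branching]\label{lem:branch}
Assume~\eqref{eq:m}, and suppose that all anchors of support size at most $s$
are light. Let $J\subseteq\Delta(d)$, $X'=J\setminus C$, and $E'=C\setminus J$.
Let $\cK\subseteq[1,K]$ be a set of integers not divisible by $q$, where
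$d\ge2Ks$, and put $r=\lceil K/q\rceil$. If $J$ satisfies $n_k(s)\le\beta$ for
all $k\in\cK$, then
\begin{align}
 (|\cK|-rs)|X'_s|&\le(s+1)^2|E'_{s+1}|+s|\cK|\beta,\label{eq:b1}\\
 |\cK|\,|E'_s|&\le r(s+1)^2|X'_{s+1}|+s|\cK|\beta.\label{eq:b2}
\end{align}
\end{lemma}

\begin{proof}
For each $y\in X'_s\cup E'_s$, fix $i$ with $y_i>K$. For $k\in\cK$, the anchor
$y-ke_i$ has the same support as $y$. It is $k$-bad for at most $s|\cK|\beta$
pairs $(y,k)$. For every other pair, the tile contains one point of $J$ and one
of $C$. One of these is $y$. The other is a point $y'=y+k(e_j-e_i)$ on the
opposite side of $X'\cup E'$. We have $i,j\in\supp y'$ and $s(y')\le s+1$.

If $y\in E'$, then by~\eqref{eq:line} each triple $(y',i,j)$ arises from at most
$r$ pairs. This proves~\eqref{eq:b2}. If $y\in X'$, then by~\eqref{eq:line} at
most $rs$ values of $k$ give $j\in\supp y$. For the remaining values, $k=y'_j$,
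so the triple determines the pair. This proves~\eqref{eq:b1}.
\end{proof}

\begin{proposition}\label{prop:linear}
Fix $0<\eps\le1$, and put $D=100/\eps$ and $\eta=\eps/(200(D+4))$. For all
sufficiently large $q$, we have $\alpha_q(d)=M$ whenever
$q^{1+\eps}\le d\le\exp(q^\eta)$.
\end{proposition}

\begin{proof}
Suppose that $I$ is independent and $|I|>M$. All asymptotics refer to
$q\to\infty$ and are uniform in $d$. Put
\[
 S=\lfloor q^{\eps/100}\rfloor,\qquad W=\lceil(\log d)^{D+4}\rceil.
\]
The choice of $\eta$ gives $W=o(S)$. By Proposition~\ref{prop:few}(i),
$h\le\exp(O(\log^2d))$. Since $|\Delta(W)|\ge2^W$, condition~\eqref{eq:m} holds
with $m=W$. Every anchor of support size at most $2S$ is light.

\smallskip\noindent\emph{Step 1: $|Y_{30W}|<2^W$.}
Take $K=\lfloor q^{1+\eps/2}\rfloor$ and $\cK=\cK_D(K)$.
By~\eqref{eq:smooth}, $|\cK|\ge Kq^{-\eps/30}$, and the elements of $\cK$
satisfy $\lambda(k)\le\lambda$ for some $\lambda=O((\log q)^{D+2})$.
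For $s\le S$, Lemma~\ref{lem:smooth} allows us to apply Lemma~\ref{lem:branch}
to $J=I$ with
\[
 \beta=(S+\lambda)^{2\lambda}h\le\exp\bigl(O((\log d)^{D+3})\bigr).
\]
Since $r\le2K/q$, for $1\le s<S$ we obtain
\[
 |X_s|\le q^{-1-2\eps/5}|E_{s+1}|+2S\beta,\qquad
 |E_s|\le q^{-1+\eps/10}|X_{s+1}|+S\beta.
\]
Consequently $|Y_s|\le q^{-2-\eps/4}|Y_{s+2}|+6S\beta$ for $s\le S-2$.
On the other hand, Proposition~\ref{prop:ref}(ii) gives
$|Y_S|\le q^{(1+o(1))S}h$. Iteration from $s=30W=o(S)$ now gives
\[
 |Y_{30W}|\le12S\beta+q^{-(\eps/8-o(1))S}h<2^W.
\]

For $X'\subseteq X_{29W}$, let $N(X')$ be its set of neighbors in $C$. Then
$N(X')\subseteq E_{30W}$, this set is independent, and
$\partial X'\subseteq\partial N(X')$. Thus Section~\ref{sec:exchange} applies
to the pair $X',N(X')$.

\smallskip\noindent\emph{Step 2: every $X'\subseteq X_{29W}$ satisfies
$|N(X')|\ge|X'|$.}
Suppose that $E'=N(X')$ is smaller than $X'$, and define $\Sigma,h^*$ for this
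pair. Lemma~\ref{lem:edges} and Step~1 give $\Sigma\le2W|X'|$. Hence at least
half of $X'$ has support size at most $s=4W$.

Let $J=(C\setminus E')\cup X'$. Among anchors of support size at most $2S$, the
$1$-bad anchors of $J$ are exactly those in $\partial E'\setminus\partial X'$.
Therefore $n_1(t)\le th^*$ for $t\le2S$.

Apply Lemma~\ref{lem:branch} to $J$ with $K=s^3<q$ and $\cK=\cK_D(K)$. Here
$r=1$ and $|\cK|\ge s^{2.9}$. By~\eqref{eq:smooth} we may take
$\lambda=O((\log W)^{D+2})$ in Lemma~\ref{lem:smooth}, which gives
$\beta=(s+\lambda)^{2\lambda+1}h^*$. Inequality~\eqref{eq:b1} yields
\[
 \tfrac12|X'|\le|X'_s|\le\tfrac14|E'|+2s\beta.
\]
So $|X'|\le8s\beta$. Since $\log W=O(\log\log d)$, it follows that
$\Sigma\le d^{o(1)}h^*$. But $d/q\ge d^{\eps/2}$, so $\Sigma\le dh^*/(6q)$.
This contradicts Lemma~\ref{lem:exchange}.

\smallskip\noindent\emph{Step 3: replacing $I$ near the faces.}
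For $11W\le t\le29W$, put
\[
 I^{(t)}=(I\setminus X_{t+2})\cup E_{t+1}.
\]
This set is independent. Indeed, a neighbor in $I\cup C$ of a point of
$E_{t+1}$ lies outside $C$ and has support size at most $t+2$, so it has been
removed. Every point of $I^{(t)}$ with support size at most $t+2$ belongs to
$C$. Thus $I^{(t)}$ has $\delta_k(a)\ge0$ whenever $q\nmid k$ and
$s(a)\le t+1$. Proposition~\ref{prop:few}(ii) gives $|I^{(t)}|\le M<|I|$, so
\begin{equation}\label{eq:cut}
 |E_{t+1}|<|X_{t+2}|.
\end{equation}

Let $L_t=X_t\setminus X_{t-1}$. Lemma~\ref{lem:edges} and Step~1 give
$t|L_t|\le W(|L_t|+|N(L_t)|)$, whence $|N(L_t)|\ge10|L_t|$. Adjacent profiles
have support sizes differing by at most one. The sets $N(L_t)$ and $N(X_{t-3})$
are therefore disjoint subsets of $E_{t+1}$. By Step~2 and~\eqref{eq:cut},
\[
 |X_{t-3}|+10|L_t|<|X_{t+2}|,
 \qquad\text{that is,}\qquad
 10|L_t|<\sum_{|t'-t|\le2}|L_{t'}|.
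\]
Some $t'$ with $|t'-t|\le2$ thus has $|L_{t'}|>2|L_t|$. Start at $t=20W$ and
repeat this $W+1$ times. We remain in $[17W,23W]$ and reach a layer with at
least $2^W$ points, contradicting Step~1.
\end{proof}

\begin{theorem}[Checksum optimality from almost linear degree]\label{thm:main}
For every $\eps>0$ there is a constant $C_\eps$ such that, for every prime $q$
and every $d\ge C_\eps q^{1+\eps}$,
\[
 \alpha_q(d)=\left\lceil\frac1q\binom{d+q-1}{q-1}\right\rceil.
\]
\end{theorem}

\begin{proof}
We may assume $\eps\le1$. For $q=2$ the graph is a path on $d+1$ vertices.
For all primes beyond some $q_0(\eps)$, Propositions~\ref{prop:linear}
and~\ref{prop:large} together cover every $d\ge q^{1+\eps}$. The first assertion
of Proposition~\ref{prop:large} covers the other odd primes if
$C_\eps=\exp(c_0q_0(\eps)^2)$.
\end{proof}

\section{Composite alphabets: beyond additive fibers}\label{sec:composite}

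Let $q=\prod p^{m_p}$ be arbitrary. Label the coordinates by the elements of
$A=\bigoplus\mathbb F_p^{m_p}$, and color $x$ by $\chi(x)=\sum_gx_gg$.
Conjecture~7.2 of~\cite{Z} predicts that the zero fiber $C$ is optimal for
large $d$. Assume throughout this section that $\gcd(d,q)=1$. Translating the
labels by $g$ shifts the color by $dg$. Hence every fiber has size $B_q(d)$,
for this or any other abelian label group of order $q$.

For a subgroup $L\le A$ and $c\in L$, let $Z_L(n,c)$ be the set of degree-$n$
profiles supported in $L$ with color $c$. Our constructions adapt the product
and switching techniques for perfect codes~\cite{Phelps,EV}.

\begin{proposition}\label{prop:mixed}
Suppose that $p_1p_2p_3\mid q$, where the $p_i$ are primes and
$p_1\notin\{p_2,p_3\}$. There is $c_q>0$ such that
$\alpha_q(d)\ge B_q(d)+c_qd^{\,p_1+p_2-1}$ for all large $d$ coprime to $q$.
\end{proposition}

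\begin{proof}
Choose subgroups $H_i$ of order $p_i$ for $i=1,2$, put $H=H_1\oplus H_2$, and
choose $t\notin H$ of order $p_3$. Write $d=n_1+n_2$ with $p_1\mid n_1$ and
$p_2p_3\mid n_2$. Consider the block of profiles having mass $n_1$ on $H$ and
mass $n_2$ on $H+t$. Its colors lie in $H$, while every neighbor outside it has
color outside $H$. We may therefore replace the part of $C$ in each such block
by any independent subset of that block.

Identify both cosets with $H$. For every permutation $\tau$ of $H$, the set
\[
 \bigcup_{c\in H}Z_H(n_1,c)\times Z_H(n_2,\tau(c))
\]
is independent, and $C$ corresponds to $\tau(c)=-c$. A character $\psi$ of order
$o$ satisfies $\prod_{g\in H}(1-\psi(g)z)^{-1}=(1-z^o)^{-|H|/o}$. Since
$p_2\nmid n_1$ and $p_1\nmid n_2$, character orthogonality gives
\[
 |Z_H(n_1,c)|=b_1+\gamma_1\mathbf 1_{c\in H_2},\qquad
 |Z_H(n_2,c)|=b_2+\gamma_2\mathbf 1_{c\in H_1},
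\]
where $b_1,b_2$ do not depend on $c$, and
\[
 \gamma_1=\frac1{p_2}\binom{n_1/p_1+p_2-1}{p_2-1},\qquad
 \gamma_2=\frac1{p_1}\binom{n_2/p_2+p_1-1}{p_1-1}.
\]
The size of the displayed union is thus a constant plus
$\gamma_1\gamma_2|\tau(H_2)\cap H_1|$. The intersection has one element for
$\tau(c)=-c$ and at least two for a suitable $\tau$. Sum the gains over the
$\Theta_q(d)$ blocks with $n_1,n_2\ge d/3$.
\end{proof}

For prime powers, we first construct a signed solution of the tiling equations.
Repairing its negative entries will gain one point.

\begin{proposition}\label{prop:power}
If $q=p^m$ with $m\ge3$, $d\ge3$, and $p\nmid d$, then
$\alpha_q(d)\ge B_q(d)+1$.
\end{proposition}

\begin{proof}
Identify sets and points with their indicator functions. A \emph{trade} is an
integer function on $\Delta(d)$ that sums to zero overall and on each $1$-tile.
For nonzero labels, write
$[g_1\cdots g_r]=(d-r)e_0+e_{g_1}+\dots+e_{g_r}$, so that $[\,]=de_0$.
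Since $p\nmid d$, the function
\[
 T_g=Z_{\langle g\rangle}(d,g)-Z_{\langle g\rangle}(d,0)
\]
is a trade for every $g\ne0$.

Choose linearly independent $a,b,t\in A$, and put $H=\langle a,b\rangle$.
Let $\Gamma$ be the graph on $(H+t)\cup(H-t)$ whose edges are the pairs $gg'$
with $g+g'\in H$. It is $K_{p^2,p^2}$ for odd $p$. For $p=2$ it is $K_4$ with a
loop at each vertex, and we count a loop as covering its vertex once. For a
subgroup $L\le H$, a color $c\in L$, and a matching $R$, put
\[
 S_L(R,c)=\{y+e_g+e_{g'}:y\in Z_L(d-2,c),\ gg'\in R\}.
\]
This set meets two kinds of $1$-tiles, each exactly once. Their anchors are
$y'+e_g+e_{g'}$, with $gg'\in R$ and $\supp y'\subseteq L$, and $y+e_g$, with
$y\in Z_L(d-2,c)$ and $g$ covered by $R$.

Consequently, if a set of edges is partitioned into matchings $(R_c)_{c\in L}$,
then any repartition that preserves the vertices covered by each $R_c$ changes
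$\sum_cS_L(R_c,c)$ by a trade. The total is preserved for odd $p$ because each
matching keeps its size. For $p=2$ it is preserved because $|Z_L(d-2,c)|$ does
not depend on $c$.

Choose a four-cycle $g_1g_2g_3g_4$ in $\Gamma$ whose vertices span four distinct
lines. For odd $p$, this just requires $g_1,g_3,-g_2,-g_4$ to be distinct points
of $H+t$. Put $R=\{g_1g_2,g_3g_4\}$ and $R'=\{g_2g_3,g_4g_1\}$. There is a
partition $(R_c)_{c\in H}$ of $\Gamma$ into perfect matchings such that
\[
 R_a=\{gg':g+g'=0\},\qquad R_0\supseteq R,\qquad R_b\supseteq R'.
\]
This is immediate for $p=2$. For odd $p$, extend $R$ and then $R'$ on the
remaining vertices, avoiding the matchings already chosen. Hall's theorem
applies because the available degrees are at least $p^2-4\ge(p^2-2)/2$.
The rest of $\Gamma$ is regular and bipartite, so it splits into perfect
matchings.

Let $\mathcal B$ be the set of profiles $y+e_g+e_{g'}$ with $gg'\in\Gamma$ and
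$\supp y\subseteq H$. On $\mathcal B$, the set $C$ is
$\sum_cS_H(\{gg':g+g'=-c\},c)$. Replace this part by $\sum_cS_H(R_c,c)$, and add
the two trades
\begin{align*}
 &S_{\langle a\rangle}(R_a,0)+S_{\langle a\rangle}(R_0,a)
 -S_{\langle a\rangle}(R_0,0)-S_{\langle a\rangle}(R_a,a),\\
 &S_{\langle b\rangle}(R',0)+S_{\langle b\rangle}(R,b)
 -S_{\langle b\rangle}(R,0)-S_{\langle b\rangle}(R',b).
\end{align*}
For $y\ne(d-2)e_0$, at most one of these trades applies, and the resulting
function on the edges of $\Gamma$ is a perfect matching. For $y=(d-2)e_0$, it is
$R_a+R'-R$.

Finally add $T_g$ for each $g\in\mathcal G=\{a,b,g_1,g_2,g_3,g_4\}$, and call the
result $F$. The six faces supported on the lines $\langle g\rangle$ share only
the corner $[\,]$. They meet $\mathcal B$ only at the points $[g_i\,(-g_i)]$,
where the preceding changes left the value one.

Thus $F$ has total $B_q(d)$ and sums to one on every $1$-tile. Its values lie in
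$\{0,1\}$ except for
\[
 F([\,])=-5,\qquad F([g_1g_2])=F([g_3g_4])=-1.
\]
It equals zero at $[g_2a]$ and $[g_3b]$. It equals one at each $[g]$ with
$g\in\mathcal G$, and at $[g_2g_3]$, $[g_1g_2a]$, and $[g_3g_4b]$. Put
\[
 u=6[\,]+[g_1g_2]+[g_2a]+[g_3g_4]+[g_3b]
 -\sum_{g\in\mathcal G}[g]-[g_2g_3]-[g_1g_2a]-[g_3g_4b].
\]
Then $F+u$ takes values in $\{0,1\}$ and has total $B_q(d)+1$.

It remains to check the tiles containing a positive term of $u$. At the anchor
$[\,]-e_0$, the six terms $-[g]$ cancel $6[\,]$. At $[g]-e_0$, with
$g\in\mathcal G$, the term $-[g]$ cancels one positive pair. For $g=g_2,g_3$
there is a second positive pair, canceled by $-[g_2g_3]$. At the four remaining
anchors $[gg']-e_0$, a negative triple cancels $[gg']$. Hence $F+u$ sums to at
most one on every $1$-tile and is the indicator of an independent set.
\end{proof}

\begin{theorem}[Failure of additive optimality]\label{thm:composite}
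Let $q$ have at least three prime factors, counted with multiplicity. For all
sufficiently large $d$ coprime to $q$, the number $\alpha_q(d)$ exceeds the size
of every fiber of every coloring by an abelian label group of order $q$.
\end{theorem}

\begin{proof}
All these fibers have size $B_q(d)$. Apply Proposition~\ref{prop:power} if $q$
is a prime power. Otherwise the primes required in
Proposition~\ref{prop:mixed} exist.
\end{proof}

\section{Concluding remarks and the coding interpretation}\label{sec:end}

Independent sets in $G_q(d)$ are the length-$d$ multiset codes correcting one
deletion~\cite{KT}. Theorem~\ref{thm:main} shows that a single checksum gives an
optimal code over every prime alphabet once the length reaches
$C_\eps q^{1+\eps}$. Theorem~\ref{thm:composite} shows that, over alphabets with
three or more prime factors, syndromes in a group of order $q$ are suboptimal
at infinitely many lengths.

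\paragraph{Open problems.}
First, does $\alpha_q(d)=\lceil B_q(d)\rceil$ hold for every prime $q$ and every
$d\ge q+2$? Our proof moves blocks of $q$ equal symbols many times and does not
reach this range. Second, is an additive fiber eventually optimal when $q$ is a
product of two primes? The answer is yes for $q=4$~\cite{GGR}, and our results
leave the other cases undecided. The analysis of tiles of sizes $2p$ and $9$
in~\cite{TZ} may be useful here. Third, determine the order of
$\alpha_q(d)-B_q(d)$ when $q=p^m$, $m\ge3$, and $p\nmid d$.

\end{document}
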